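\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\rmi}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathsf H}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Critical Dirac shell interactions on closed curves: every multiplicity occurs at the isolated point of the essential spectrum}
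\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A critical combination of electrostatic and Lorentz scalar $\delta$-interactions on a smooth closed curve creates one point $z_*$ of essential spectrum in the gap of the massive two-dimensional Dirac operator. For a circle this point is known not to be an eigenvalue. We prove that its multiplicity as an eigenvalue takes each of the values $0,1,2,\dots,\infty$ on a set of $C^\infty$ loops which is $C^2$-dense among the non-convex loops. On the other hand, if the curvature has no zero of infinite order, then the multiplicity is finite, and it is zero for all masses outside a discrete set. The examples come from repeated singular perturbations of the curve at an inflection point.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and state of the art}

A thin barrier along a curve $\Sigma\subset\RR^2$, acting on a relativistic particle of mass $m$, is modelled by the formal expression
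\[
-\rmi(\sigma_1\partial_1+\sigma_2\partial_2)+m\sigma_3+(\eta\sigma_0+\tau\sigma_3)\delta_\Sigma .
\]
Here $\sigma_0$ is the identity matrix, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $\eta,\tau\in\RR$ are the electrostatic and Lorentz scalar strengths. Let $\Sigma$ be a \emph{loop}, that is, a simple closed $C^\infty$ curve. Behrndt, Holzmann, Ourmi\`eres-Bonafos and Pankrashkin \cite{BHOP} proved that the associated operator $A_{\eta,\tau}$ is self-adjoint. Their main theorem states that in the \emph{critical} case $\eta^2-\tau^2=4$
\begin{equation}\label{ess}
\operatorname{spec}_{\rm ess}A_{\eta,\tau}=(-\infty,-|m|]\cup\{z_*\}\cup[|m|,\infty),\qquad z_*=-\frac\tau\eta\,m .
\end{equation}
Later work has treated more general couplings \cite{CLMT,BHSS}, Lipschitz curves \cite{BPZ}, a constant magnetic field \cite{BBM}, and surfaces in $\RR^3$, for which $z_*$ widens to an interval \cite{BP}.

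An isolated point of the essential spectrum is an eigenvalue of infinite multiplicity or a limit of discrete eigenvalues, and \eqref{ess} does not say which. To our knowledge the literature answers this for two curves. For a straight line, $z_*$ is an eigenvalue of infinite multiplicity \cite{BHT}. For a circle, Borrelli, Carimati and Fermi \cite{BCF} recently proved that $z_*$ is not an eigenvalue, and they suggested that the behaviour seen on the circle may be universal for closed curves. In this paper we determine all the multiplicities that loops can produce. In particular, an infinitely degenerate eigenvalue in the gap can be created by a smooth closed curve.

\subsection{Main results}

Let $\Omega_+$ and $\Omega_-$ be the interior and the exterior of $\Sigma$, and let $\nu$ be the outer unit normal. The operator $A_{\eta,\tau}$ acts as $-\rmi\sigma\cdot\nabla+m\sigma_3$ in $\Omega_\pm$. Its domain consists of the functions $f_+\oplus f_-$ with $f_\pm,\,\sigma\cdot\nabla f_\pm\in L^2(\Omega_\pm;\CC^2)$ whose traces satisfy
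\[
-\rmi(\sigma\cdot\nu)(f_+-f_-)=\tfrac12(\eta\sigma_0+\tau\sigma_3)(f_++f_-)\quad\text{in }H^{-1/2}(\Sigma;\CC^2).
\]
A loop is of \emph{finite type} if its curvature has no zero of infinite order. Every real analytic loop is of finite type.

\begin{thm}[Arbitrary multiplicity]\label{main}
Let $m\ne0$, $\eta^2-\tau^2=4$ and $N\in\{0,1,2,\dots\}\cup\{\infty\}$. Then every non-convex loop is a $C^2$-limit of $C^\infty$ loops for which
\[
\dim\ker(A_{\eta,\tau}-z_*)=N .
\]
For finite $N$ these loops can be taken of finite type.
\end{thm}

The second result shows that infinite multiplicity requires a zero of infinite order of the curvature. So $C^\infty$ cannot be replaced by analytic when $N=\infty$. It also gives a sense in which the circle is typical.

\begin{thm}[Loops of finite type]\label{finite}
Let $\Sigma$ be of finite type. There is a set $\mathfrak E\subset(0,\infty)$, depending only on $\Sigma$ and without accumulation points in $(0,\infty)$, such that for $m\neq0$ and $\eta^2-\tau^2=4$:
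\begin{itemize}
\item[\rm(i)] $\dim\ker(A_{\eta,\tau}-z_*)<\infty$;
\item[\rm(ii)] $z_*$ is an eigenvalue of $A_{\eta,\tau}$ if and only if $2|m/\eta|\in\mathfrak E$.
\end{itemize}
\end{thm}

We do not decide whether $z_*$ can be an eigenvalue for a convex loop.

The proofs use a massive version of the Kerzman--Stein operator \cite{KS}, whose three-dimensional counterpart is central in \cite{BP}. The question of its null space resembles the matching problem of \cite{EKS}. There, taking powers turns one solution into infinitely many, but the mass term rules out this mechanism. We create the eigenfunctions one at a time instead. The idea of carrying a multiple eigenvalue through singular perturbations by a transversality condition is due to Arnold and Colin de Verdi\`ere \cite{CdV}.

\subsection{Structure of the paper}

Section~\ref{s2} reduces the problem to a scalar integral operator and proves Theorem~\ref{finite}. Section~\ref{s3} solves a model problem which describes a small ripple next to an inflection point. In Section~\ref{s4} we show that such a ripple adds one eigenfunction, and that the order of the inflection point can be raised while prescribed eigenfunctions are kept. Alternating the two operations gives Theorem~\ref{main}.

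\subsection{Notations}

We identify $\RR^2$ with $\CC$ and put $k=\sqrt{m^2-z_*^2}=2|m/\eta|$. A loop has a regular, positively oriented, $2\pi$-periodic parametrization $\gamma$ and curvature $\kappa$. The function $\zeta=\sqrt{\gamma'}$ is antiperiodic. The symbols $L^2$, $H^s$, $C^\infty$ without a domain denote spaces of antiperiodic functions, real valued unless stated otherwise, and $\langle f,g\rangle=\int fg$.

The Hardy space of the upper half-plane is $\cH\subset L^2(\RR;\CC)$, and $\Pi$ is the projection onto it. The Hilbert transform $\sH$ is defined by $2\Pi p=p+\rmi\sH p$. On a loop, $\Pi p$ and $\sH p$ are formed after cutting $p$ off outside a neighbourhood of the point considered. Finally, $I_j$ and $K_j$ are the modified Bessel functions.

\section{A scalar integral operator on the loop}\label{s2}

We first identify the eigenspace at $z_*$ with the null space of an antisymmetric operator, and then study this operator near the zeros of the curvature.

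\subsection{Reduction of the eigenvalue problem}

With $r=|z-\gamma(s)|$ put
\[
E(z,s)=\frac1{2\pi\rmi}\Big(\frac{krK_1(kr)}{\gamma(s)-z}\,\zeta(s)-kK_0(kr)\overline{\zeta(s)}\Big),\qquad u^p(z)=\int E(z,s)p(s)\dd s .
\]
The potential $u=u^p$ solves
\begin{equation}\label{pde}
2\bar\partial u=k\bar u
\end{equation}
off $\Sigma$. Let $\cK$ be the integral operator with the real antisymmetric kernel
\[
\cK(t,s)=\Re\big(\zeta(t)E(\gamma(t),s)\big)
=-\frac{krK_1(kr)}{2\pi}\Im\frac{\zeta(t)\zeta(s)}{\gamma(t)-\gamma(s)}-\frac{kK_0(kr)}{2\pi}\Im\big(\zeta(t)\overline{\zeta(s)}\big).
\]
Rigid motions do not change $\cK$, and a reparametrization gives a unitarily equivalent operator. By the Plemelj formula, the boundary values of $u^p$ from $\Omega_\pm$ satisfy
\begin{equation}\label{jump}
\zeta u_\pm=\pm\tfrac12p+\cK p+\rmi\,\mathrm{p.v.}\!\int\Im\big(\zeta(t)E(\gamma(t),s)\big)p(s)\dd s .
\end{equation}

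\begin{lem}\label{red}
For every loop, $\dim_\CC\ker(A_{\eta,\tau}-z_*)=\dim_\RR\{p\in H^{-1/2}:\cK p=0\}$.
\end{lem}

\begin{proof}
Use arc length. By \cite[Propositions 3.2, 3.4 and 3.5]{BHOP}, the eigenspace is isomorphic to the null space of $\frac14(\eta\sigma_0-\tau\sigma_3)+\cC_{z_*}$ in $H^{-1/2}(\Sigma;\CC^2)$. Here $\cC_{z_*}$ is the pseudodifferential operator of order zero with kernel
\[
\frac1{2\pi}\begin{pmatrix}(z_*+m)K_0(kr)&\rmi krK_1(kr)/w\\ \rmi krK_1(kr)/\bar w&(z_*-m)K_0(kr)\end{pmatrix},\qquad w=\gamma(t)-\gamma(s).
\]
Let $\cC$ be the same operator with $(z_*,m)$ replaced by $(0,2m/\eta)$, which leaves $k$ unchanged. With $c=(\eta-\tau)/2=2/(\eta+\tau)$ one has
\[
\tfrac14(\eta\sigma_0-\tau\sigma_3)+\cC_{z_*}=\operatorname{diag}(1,c^{-1})\,(\tfrac12+\cC)\operatorname{diag}(c,1).
\]

Write $\sigma_\nu=\sigma\cdot\nu$ and $W=\sigma_\nu\cC+\cC\sigma_\nu$. The identity $(\cC\sigma_\nu)^2=-\frac14$ holds, see \cite{AMV} and, for curves, \cite[Section 2]{BPZ}. It shows that $\cC$ is invertible and $\cC W=(\cC^2-\frac14)\sigma_\nu$. As $W$ commutes with $\sigma_\nu$, we get $\ker W=\ker(\cC^2-\frac14)$. On this space $\sigma_\nu$ and $2\cC$ are anticommuting involutions, so their four eigenspaces are isomorphic.

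The functions $(\bar\zeta p,-\rmi\operatorname{sgn}(m/\eta)\zeta p)$, with complex $p\in H^{-1/2}$, form one eigenspace of $\sigma_\nu$. On it $W$ is $\pm2$ times the compression of $\cC$, and inserting the kernel shows that this compression is a non-zero multiple of $\cK$. Since $\cK$ is real, the claim follows.
\end{proof}

\subsection{Structure near a zero of the curvature}

Near the diagonal $\cK(t,s)=a(t,s)\log|t-s|+b(t,s)$, where $b$ is smooth and
\[
2\pi a(t,s)=kI_0(kr)\Im\big(\zeta(t)\overline{\zeta(s)}\big)-\frac{kI_1(kr)}r\Im\big(\zeta(t)\zeta(s)\overline{(\gamma(t)-\gamma(s))}\big).
\]
We have $a(t,t)=0$ and $\tilde\kappa(t):=\pi(\partial_ta)(t,t)=\frac k4|\gamma'|^2\kappa$. Hence $\cK$ is a pseudodifferential operator of order $-2$, elliptic where $\kappa\ne0$.

Near each zero of $\kappa$ we always parametrize the loop as a graph over its tangent. Placing the zero at $t=0$, we have $\gamma(t)=t+\rmi y(t)$ with $y(0)=y'(0)=0$. If the zero has finite order, then
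\begin{equation}\label{H}
|y''(s)|+|ty'''(t)|\le C|y''(t)|\le C^2\qquad\text{for }|s|\le|t|\le 1/C.
\end{equation}
The function $\mathrm{p.v.}\int_0^ta(t,s')(s'-s)^{-1}\dd s'-a(t,s)(\log|t-s|-\log|s|)$ is smooth. Therefore, near $0$ and modulo an operator which is continuous from $L^2$ to $C^\infty$,
\begin{equation}\label{volt}
\cK p\equiv\pi\int_0^ta(t,s)\sH p(s)\dd s,\qquad (\cK p)''\equiv\cV\sH p,\qquad
\cV q:=\tilde\kappa q+\pi\int_0^t\partial_t^2a(t,s)q(s)\dd s .
\end{equation}

\begin{lem}\label{V}
Assume \eqref{H}. Then
\begin{equation}\label{Vas}
\cV q=\frac k4\Big(y''\int_0^tq\Big)'+y''\,O\Big(|tq(t)|+\Big|\int_0^t|q|\Big|\Big).
\end{equation}
On a small symmetric interval $I$ the operator $\cV/y''$ is boundedly invertible in $L^2(I)$, and also for the norms $\sup(|t|+\eps)^{-\alpha}|q|$ with $-\frac12\le\alpha\le1$ and $\eps\ge0$. The interval and the bounds depend only on $C$ and $k$.
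\end{lem}

\begin{proof}
The kernel $\pi a$ is a fixed smooth function of $t,s,y(t),y'(t),y(s),y'(s)$. It vanishes when the last four arguments do, and for $|s|\le|t|$ its derivative in the argument $y'(t)$ is $k/4+O(t)$. The chain rule gives $\pi\partial_t^2a=\frac k4y'''(t)+O(y''(t))$, and \eqref{Vas} follows. The leading part of $\cV/y''$ has the inverse
\[
g\mapsto\frac4k\Big(\frac1{y''}\int_0^ty''g\Big)'=O\Big(|g(t)|+\frac1t\int_0^t|g|\Big).
\]
This is bounded in all the stated norms, in $L^2$ by Hardy's inequality. The remainder has norm $O(|I|)$.
\end{proof}

At a zero of order $n$ the same use of the chain rule gives
\begin{equation}\label{Vn}
V(t,s):=\pi\partial_t\partial_sa(t,s)=O\big((|t|+|s|)^n\big).
\end{equation}
For a loop of finite type let
\[
\cY=\{f\in H^2:\ f''\in\kappa L^2+C^\infty\}.
\]
The space $\kappa L^2+C^\infty$ is the direct sum of $\kappa L^2$, normed by $\|g/\kappa\|$, and a finite-dimensional space of cut-off Taylor polynomials at the zeros of $\kappa$. Since $\partial^2$ is invertible on antiperiodic functions, $\cY$ is a Hilbert space, and $C^\infty$ is dense in it.

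\begin{lem}\label{fred}
For a loop of finite type, $\cK:L^2\to\cY$ is Fredholm, and every $p\in H^{-1/2}$ with $\cK p=0$ belongs to $L^2$.
\end{lem}

\begin{proof}
Up to a compact operator, $\partial^2\cK$ is the antiperiodic Hilbert transform followed by $\cV$ on the intervals $I$ and by multiplication by $\tilde\kappa$ elsewhere. By Lemma~\ref{V} this is an isomorphism onto $\kappa L^2$, which proves the first claim.

By ellipticity, the second claim needs a proof only near a zero of $\kappa$. Let $w=\sH\partial^{-1}p\in L^2(I)$. Integrate by parts and apply the argument for \eqref{volt} to $\partial_sa$. This gives $\tilde\kappa w=\int_0^tV(t,s)w(s)\dd s+f$ with smooth $f$. By \eqref{Vn} and Hardy's inequality, $\tilde\kappa^{-1}\int_0^tVw\in H^1(I)$. Hence $f/\tilde\kappa$ is square integrable, and therefore smooth. Thus $w\in H^1(I)$.
\end{proof}

Next suppose that $y$ is holomorphic for $|t|\le2\delta$, where $\delta$ is small, and that $y''$ has a zero of order $n$ at $0$.

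\begin{lem}\label{loc}
Let $\phi$ be a real distribution supported in $[-\delta,\delta]$ such that $\cK\phi$ is analytic near $0$, and let $\psi=\Pi\phi$. Then either $\phi$ is analytic near $0$, or $\psi$ continues near $0$ to the sector $-\pi/4<\arg z<5\pi/4$ and
\[
\psi(z)=cz^d(1+o(1))\quad\text{as }z\to0,\qquad c\ne0,\quad d\in\{-n-1,\dots,-2\}.
\]
\end{lem}

\begin{proof}
Put $F(z)=\pi\int_{\rmi\delta}^za(z,s)\psi(s)\dd s$. For a point mass at $s$ one has $F(z)=-\frac1{2\rmi}a(z,s)\log(z-s)$ up to a holomorphic function. By superposition, $\cK\phi-2\Im F(\cdot+\rmi0)$ is analytic near $0$. By reflection, $F$ is holomorphic near $0$. For $U=\int_{\rmi\delta}^z\psi$ an integration by parts gives
\begin{equation}\label{U}
\tilde\kappa(z)U(z)=F'(z)+\int_{\rmi\delta}^zV(z,s)U(s)\dd s .
\end{equation}
This Volterra equation continues $U$ to $-\pi/2<\arg z<3\pi/2$. On the imaginary axis $U=O(|z|^{-\alpha})$ for some non-integer $\alpha>0$. By \eqref{Vn} and Gronwall's inequality on circular arcs, the bound holds in the whole sector.

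Let $\alpha>1$. Taylor expansion of $V$ in $z$ shows that the integral in \eqref{U} is a polynomial plus $O(|z|^{n+1-\alpha})$. So $U=z^{-n}f(z)+O(|z|^{1-\alpha})$ with $f$ holomorphic. Either $U\sim c'z^{-j}$ with $1\le j\le n$, which gives the second alternative, or $\alpha$ can be lowered by one.

If we reach $\alpha<1$, the integral can be started at $0$ at the cost of a holomorphic term. Then $U=f+\tilde\kappa^{-1}\int_0^zVU$, where $f$ is meromorphic and $O(|z|^{-\alpha})$, hence holomorphic. Picard iteration shows that $U$ is holomorphic at $0$.
\end{proof}

\subsection{Loops of finite type}

\begin{proof}[Proof of Theorem~\ref{finite}]
Lemmas~\ref{red} and~\ref{fred} give (i). After complexification, $\cK:L^2\to\cY$ is a holomorphic Fredholm family in $k\in\CC\setminus(-\infty,0]$. The dimension of its null space takes its minimal value outside a discrete set. For (ii) it is therefore enough to prove injectivity at $k=\rmi$.

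Let $k=\rmi$ and $\cK p=0$, with complex $p$. Let $u$ and $v$ be the potentials of $p$ whose kernels are the continuations in $k$ of $E$ and $\bar E$. Then $2\bar\partial u=kv$ and $2\partial v=ku$, so
\[
\mathrm d(u\bar v\dd z)=\rmi(k|v|^2+\bar k|u|^2)\dd x_1\wedge\mathrm dx_2
\]
is real. Thus the form $\Im(u\bar v\dd z)$ is closed in $\Omega_\pm$. The continuation of \eqref{jump} gives $\zeta u_\pm=-\bar\zeta v_\mp$, so the two boundary values of this form on $\Sigma$ are opposite. The interior one has integral zero. Hence the form has integral zero over large circles.

At infinity $u=O(|z|^{-1/2})$ and $v=-uz/|z|+O(|z|^{-3/2})$. It follows that $\int_{|z|=R}|u|^2\to0$. As $\Delta u+u=0$, Rellich's lemma gives $u=v=0$ in $\Omega_-$. Finally $p=-\zeta u_--\bar\zeta v_-=0$.
\end{proof}

\section{A model problem on the line}\label{s3}

From now on dimensions and linear independence are understood over $\RR$. Fix an odd $n\ge1$. For real $Z\in C_c^\infty(\RR\setminus\{0\})$ put
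\[
D_Z=Z\partial+\tfrac12Z',\qquad G=\partial x^{-n}\partial,\qquad T_Zf=\Pi GD_Z\bar f,\qquad \mu_d(Z,f)=\int x^dD_Z\bar f\dd x .
\]
The antilinear Hankel operator $T_Z$ is compact and smoothing on $\cH$. We also apply it to Laurent polynomials. Integration by parts and Taylor expansion of the Cauchy kernel give, with constants $c_d\ne0$,
\begin{gather}
\int fD_Zg=\frac12\int Z(fg'-f'g),\qquad \int x^lGD_Z\bar f=l(l-n-1)\mu_{l-n-2},\label{m1}\\
G\Pi D_Z\bar f-T_Zf=\sum_{d=-n-1}^{-2}c_d\,\mu_d\,x^{-n-3-d},\qquad (T_Zf)(0)=\frac{n+2}{2\pi\rmi}\,\mu_{-n-3}.\label{m2}
\end{gather}

\begin{prop}\label{model}
Let $M\ge0$ and $\mathcal D=\{-n-1,\dots,M\}\setminus\{-1\}$. There are a real $Z\in C_c^\infty(\RR\setminus\{0\})$ and $e\in\cH$ with $e(0)\ne0$ such that:
\begin{itemize}
\item[\rm(i)] $\ker(1-T_Z)=\RR e$, $\operatorname{ran}(1-T_Z)=\{g:\Im\int gD_Ze=0\}$, and $\mu_d(Z,e)=0$ for $d\in\mathcal D$.
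\item[\rm(ii)] On the variations $(\dot Z,\dot e)$ with $\dot e=T_Z\dot e+T_{\dot Z}e$, the differential of $(\mu_d)_{d\in\mathcal D}$ is onto $\CC^{\mathcal D}$.
\item[\rm(iii)] For $c\in\CC$ the equation $f_c=c+T_Zf_c$ is solvable, and the real linear functional $\ell(c)=\Im(f_c(0)/e(0))$ is not zero.
\end{itemize}
\end{prop}

The rest of this section proves the proposition.

\subsection{A solution with vanishing moments}

\emph{Step 1: a rational solution.} Let $N=M+n+3$, $U=e^{\rmi\vartheta}(x+\rmi)^{-N}$ and $e=U'$. Let $h$ be the decaying rational primitive of $x^nU$, so that $Gh=e$. Because $n$ is odd,
\[
\int_\RR h\bar e=-\int_\RR x^n|U|^2=0 .
\]
So the rational function $h\bar e$ has no residue at $-\rmi$. Let $Z_1$ be the principal part at $-\rmi$ of $2\bar e^{-2}\int h\bar e$. It is proportional to $e^{2\rmi\vartheta}$, and we choose $\vartheta$ with $\Re Z_1^{(n+3)}(0)=0$. Let $Z$ be $2\Re Z_1$ minus its Taylor polynomial of degree $n+2$ at $0$. Then
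\begin{equation}\label{Zb}
|Z^{(j)}(x)|\le C_j|x|^{n+3-j}\min(|x|,|x|^{-1}).
\end{equation}
Since $D_Z\bar e=(Z\bar e^2)'/(2\bar e)$, the principal part of $D_Z\bar e$ at $-\rmi$ is $h$, and that of $GD_Z\bar e$ is $e$. Their only other pole is at $\rmi$. Residue calculus and \eqref{m1} give $\Pi D_Z\bar e=h$ and $\mathcal F(Z,e)=0$, where
\[
\mathcal F(Z,\Psi)=\Big(\Psi-(x+\rmi)^{-N}\Pi(x+\rmi)^NGD_Z\bar\Psi,\ (\mu_d(Z,\Psi))_{d\in\mathcal D}\Big),\qquad \Psi\in(x+\rmi)^{-N}\cH .
\]

To see that $\mathcal F$ is well defined, split $Z$ into dyadic pieces supported in $|x|\sim\rho$. By \eqref{Zb} and scaling, each piece contributes to the Hankel term a Hilbert--Schmidt operator of norm $O(\min(\rho,\rho^{-1}))$. To $\mu_d$ it contributes a functional of norm $O(\rho^{n+5/2+d}(1+\rho)^{-N}\min(\rho,\rho^{-1}))$, which is summable for $-n-3\le d\le M$. So the dyadic truncations converge in norm, and $\mathcal F(Z,\cdot)$ is Fredholm.

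For compactly supported $Z$, formula \eqref{m1} shows that the moments vanish if and only if $T_Z\Psi\in(x+\rmi)^{-N}\cH$. In that case the weights in $\mathcal F$ cancel. So $\mathcal F$ has the same zeros as
\[
\mathcal F_0(Z,\Psi)=\big(\Psi-T_Z\Psi,\ (\mu_d(Z,\Psi))_{d\in\mathcal D}\big),\qquad\Psi\in\cH .
\]

\emph{Step 2: the linearization.} Consider $\mathcal F$ at the rational solution, or $\mathcal F_0$ at any zero $(Z,e)$ with $e\neq0$ and compactly supported $Z$. A real functional on the target has the form $(g,\mu)\mapsto\Im(\int g\bar\chi-\sum\bar\lambda_d\mu_d)$, with $\chi\in(x-\rmi)^N\cH$ or $\chi\in\cH$, respectively. Put $f=G\chi+\sum\lambda_dx^d$. On the differential the functional takes the value
\begin{equation}\label{ann}
\Im\int\dot\Psi\,(\bar\chi-D_Zf)+\Im\int fD_{\dot Z}e .
\end{equation}
Suppose that this vanishes for all $\dot\Psi$ and all $\dot Z\in C_c^\infty(\RR\setminus\{0\})$. By \eqref{m1}, the tempered holomorphic function $fe'-f'e$ has real boundary values on $\RR\setminus\{0\}$. By reflection it is a Laurent polynomial. On the imaginary axis it is $O(|z|^{-n-7/2})$ at $0$. Since $e=O(|z|^{-N-1})$, it is $O(|z|^{-n-9/2})$ at infinity. Hence it is zero, and $f=ce$ with $c\in\CC$.

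The first term of \eqref{ann} now shows that $\chi-\bar c\,\Pi D_Z\bar e$ is a polynomial. Applying $G$, we see that $(c-\bar c)e$ is a Laurent polynomial, so $c$ is real. If $c=0$, then $\chi$ is a polynomial, so $\chi=0$ and $\lambda=0$. Thus the cokernel has dimension at most one, and the range together with $(g,0)$ spans the target whenever $\Im\int gD_Ze\ne0$. For $\mathcal F_0$ the cokernel is given by $\chi=\Pi D_Z\bar e$, $\lambda=0$. This proves (ii) at every such zero.

\emph{Step 3: truncation.} Fix such a $g$ at the rational solution. Replace $Z$ by a dyadic truncation plus a small combination of finitely many fixed $\dot Z$. By Step 2 and the implicit function theorem we can solve $\mathcal F(Z,\Psi)=(\lambda g,0)$ with $\Psi$ close to $e$ and $\lambda\in\RR$. By \eqref{m1} and \eqref{m2},
\[
\lambda\int gD_Z\Psi=\int(\Psi-T_Z\Psi)D_Z\Psi=\int x^{-n}|\partial\Pi D_Z\bar\Psi|^2\in\RR ,
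\]
so $\lambda=0$. Moreover $\Psi(0)\ne0$, by \eqref{m2} and the convergence of $\mu_{-n-3}$.

Choose a finite union $S\subset\RR\setminus\{0\}$ of compact intervals containing the supports of this $Z$ and of enough variations for (ii). Near the solution just found, the zeros $(Z,e)$ of $\mathcal F_0$ with $\operatorname{supp}Z\subset S$ form a manifold $\cM$, on which $e(0)\ne0$.

\subsection{Removal of degeneracies}

Call $f$ a \emph{solution} if $f-T_Zf$ is a Laurent polynomial; the degrees of these polynomials will stay bounded. Consider the operator $1-T_Z$ augmented by finitely many moments. By \eqref{ann}, its cokernel is represented injectively by functions $f=G\Pi D_Z\bar f+\sum\lambda_dx^d$. These are solutions by \eqref{m2}. Let $\mathcal S$ be this space for the moments in $\mathcal D$. Then $\dot Z$ is the first component of a tangent vector to $\cM$ if and only if
\begin{equation}\label{tan}
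\Im\int fD_{\dot Z}e=0\quad\text{for all }f\in\mathcal S .
\end{equation}
Let $\cN=\ker(1-T_Z)$ and $\cN_0=\{f\in\cN:\mu_{-n-1}=\dots=\mu_{-2}=0\}$. By upper semicontinuity we can shrink $\cM$ to an open subset on which $\mathcal S$, $\cN$ and $\cN_0$ have constant dimensions. They then vary smoothly.

\begin{lem}\label{gen}
On no open subset of $\cM$ are there smooth families of solutions $f_1,f_2$ such that $e,f_1,f_2$ are independent and $\Im\int f_2D_{\dot Z}f_1=0$ for all tangent vectors.
\end{lem}

\begin{proof}
Suppose there are. By \eqref{tan}, this functional of $\dot Z$ equals $\Im\int f_3D_{\dot Z}e$ with a smooth family $f_3\in\mathcal S$. The bivector $f_2\wedge f_1-f_3\wedge e$ is not zero. On a smaller open set we thus have a vector $f$ of two or four independent solutions and a constant real symplectic form $[\cdot,\cdot]$, extended bilinearly, with
\begin{equation}\label{rel}
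\Im[f',f]=0\quad\text{on }S .
\end{equation}

We differentiate along $\cM$. The function $\dot f-T_Z\dot f-T_{\dot Z}f$ has Laurent polynomial components, and $T_ZT_{\dot Z}f$ is smoothing in $\dot Z$. So $\dot f=\Pi GD_{\dot Z}\bar f$, up to a smoothing operator applied to $\dot Z$ and an element of a fixed finite-dimensional space. The symbol of $\dot Z\mapsto\Pi GD_{\dot Z}\bar f$ vanishes at negative frequencies. At $\lambda=\rmi\xi$ with $\xi>0$ it is
\[
x^{-n}\Big(\frac{\lambda^3}2\bar f+\lambda^2\Big(2\bar f'-\frac n{2x}\bar f\Big)+O(\lambda)\Big).
\]
A classical pseudodifferential operator which has finite rank on a subspace of finite codimension has symbol zero. Apply this to the derivative of \eqref{rel}, namely $\Im([\dot f',f]-[\dot f,f'])=0$. The coefficients of $\lambda^4$ and $\lambda^3$ give
\[
[\bar f,f]=0,\qquad 5[\bar f',f]=[\bar f,f'].
\]
Differentiating the first identity in $x$, we get $[\bar f',f]=[\bar f,f']=0$. Differentiating it along $\cM$ and taking the coefficient of $\lambda^2$, we get $[f,f']=0$.

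If $f$ has two components, their ratio is therefore real and locally constant on $S$. This contradicts independence, by boundary uniqueness for holomorphic functions. The same reasoning shows that $\Im(\bar g_1g_2)$ cannot vanish identically for two independent families of solutions $g_1,g_2$.

If $f$ has four components, there is thus a point of $\cM\times S$ near which $\Re f$ and $\Im f$ span a plane in $\RR^4$. This plane is Lagrangian, so it contains $\Re f'$ and $\Im f'$ and is constant in $x$. Then a real combination of the components vanishes on an interval, again a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{model}]
If a smooth Fredholm family has a null space of constant dimension, its derivative maps the null space into the range. For our operators this means that $\Im\int f_2D_{\dot Z}f_1=0$ for $f_1$ in the null space and $f_2$ in the cokernel. We use this three times.

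Suppose $\dim\cN_0\ge2$. The operator defining $\cN_0$ has index $-2n$, so we can pick $f_1\in\cN_0$ and $f_2$ in its cokernel with $e,f_1,f_2$ independent. This contradicts Lemma~\ref{gen}. Hence $\cN_0=\RR e$.

Suppose $\dim\cN\ge2$. The cokernel $\cN^*=\{f=G\Pi D_Z\bar f\}$ has the same dimension, and $\cN\cap\cN^*=\cN_0$ by \eqref{m2}. Any $f_1\in\cN\setminus\RR e$ and $f_2\in\cN^*\setminus\RR e$ contradict the lemma. This proves (i).

The equation in (iii) is solvable because $\int(T_Zc)D_Ze=-\bar c\mu_0(Z,e)=0$. Suppose $\ell(1)=0$ throughout $\cM$. On $\RR\oplus\cH$ consider the operator
\[
f=c+\Psi\mapsto\big(\Psi-T_Zf,\ c+(T_Zf)(0)\big)\in\cH\oplus\CC .
\]
It has index $-1$. Since $e(0)\ne0$, its null space is spanned by one function $f_1\in1+\cH$. So its cokernel is two-dimensional. As $\cN^*=\RR e$, the cokernel contains some $f_2$ which involves $\mu_{-n-3}$ and hence has a pole at $0$. Then $e,f_1,f_2$ are independent, a contradiction. So (iii) holds at some point of $\cM$.
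\end{proof}

\section{Loops with prescribed multiplicity}\label{s4}

We now introduce the transversality condition, carry out the two deformations of the loop, and prove Theorem~\ref{main}.

\subsection{Transversal systems}

A \emph{marked loop of order $n$}, with $n$ odd, is a loop of finite type such that near $0$
\[
\gamma(t)=t+\rmi y(t),\qquad y\text{ analytic},\qquad y(0)=y'(0)=0,\qquad y''=\kappa_0t^n(1+O(t)),\quad\kappa_0\ne0 .
\]
We put $c_*=k\kappa_0/4$. A smooth variation $v$ of $\gamma$ is \emph{admissible} if it vanishes near all zeros of $\kappa$. Small admissible variations do not change $\cY$, and $\cK:L^2\to\cY$ depends smoothly on them, with derivative $\dot\cK_v$.

\begin{definition}
Independent functions $p_1,\dots,p_L\in\ker\cK$, $L\ge0$, form a \emph{transversal system} if the range of
\[
(v,\dot p_1,\dots,\dot p_L)\mapsto(\dot\cK_vp_i+\cK\dot p_i)_{i\le L},\qquad v\text{ admissible},\ \dot p_i\in L^2,
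\]
has codimension at most $L(L+1)/2$ in $\cY^L$.
\end{definition}

By antisymmetry this range always lies in $\{F:\langle F_i,p_j\rangle=-\langle F_j,p_i\rangle\}$, and transversality means equality. Hence independent linear combinations of a transversal system again form a transversal system.

Given a transversal system, complete it to a basis of $\ker\cK$. Choose smooth $h_j$ which vanish near $0$ and are dual to this basis, and put
\[
\mathfrak S=\Big\{\Big(\sum_{j\le L}S_{ij}h_j\Big)_{i\le L}:\ S=S^T\Big\}.
\]
There is a finite-dimensional family $\gamma+\sum\theta_jv_j$ of admissible variations, with operators $\cK_\theta$, such that
\begin{equation}\label{sub}
(\theta,\tilde p_1,\dots,\tilde p_L)\mapsto(\cK_\theta\tilde p_i)_i\bmod\mathfrak S\quad\text{is a submersion at }(0,p_1,\dots,p_L).
\end{equation}
We fix a small $\delta$ such that $h_j=v_j=0$ on $[-2\delta,2\delta]$ and $y$ is holomorphic for $|t|\le2\delta$.

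Two observations will be used in both deformations. First, for every antisymmetric $\cK'$ and all $\tilde p_i$ close to $p_i$,
\begin{equation}\label{S0}
(\cK'\tilde p_i)_i\in\mathfrak S\quad\Longrightarrow\quad\cK'\tilde p_i=0 .
\end{equation}
Indeed, $S\Gamma+\Gamma^TS=0$ for the matrix $\Gamma=(\langle h_j,\tilde p_i\rangle)_{j,i}$, which is close to the identity. Second, if maps between Hilbert spaces converge in $C^1$ to a submersion which vanishes at a point, then they have zeros converging to that point, at which they are submersions.

For $p$ smooth near $0$ define
\[
J(p)=\tfrac12p(0)+\rmi\,\mathrm{p.v.}\!\int\Im E(0,s)\,p(s)\dd s .
\]
By \eqref{jump}, $J(p)=u^p_+(0)$ if $\cK p=0$. The functional $J(p)-\Pi p(0)$ is bounded on $L^2$ and depends continuously on $\gamma\in C^2$. By Lemma~\ref{loc}, the elements of $\ker\cK$ are analytic near $0$.

Finally, the part of the kernel $\cK(t,s)$ which is linear in $y$ is
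\begin{equation}\label{lin}
krK_1(kr)B_y(t,s)-\frac k{4\pi}K_0(kr)\big(y'(t)-y'(s)\big),\qquad r=|t-s|,
\end{equation}
where
\[
B_y(t,s)=-\frac1{2\pi}\Big(\frac{y'(t)+y'(s)}{2(t-s)}-\frac{y(t)-y(s)}{(t-s)^2}\Big).
\]
This is the kernel of $\frac12(\sH D_y-D_y\sH)$, which maps $p=2\Re\Psi$, $\Psi\in\cH$, to $B_y\Psi:=2\Im\Pi D_y\bar\Psi$.

\subsection{Adding an eigenfunction}

\begin{prop}\label{add}
Let $p_1,\dots,p_L$ be a transversal system on a marked loop $\gamma$ of order $n$, and let $c_0\in\CC$. Then there are marked loops $\gamma_\eps$ of order $n$, with transversal systems $p^\eps_0,\dots,p^\eps_L$, such that as $\eps\to0$:
\begin{itemize}
\item[\rm(i)] $\gamma_\eps\to\gamma$ in $C^{n+2}$, $p_i^\eps\to p_i$ in $L^2$ for $i\ge1$, and $p_0^\eps$ is bounded in $L^2$. The dimension of $\ker\cK$ grows by at most one.
\item[\rm(ii)] $\eps^{1/2}J(p_0^\eps)\to e_0\neq0$. For $i\ge1$ the values $J(p_i^\eps)$ converge, and $\Im(J(p_i^\eps)/e_0)\to\ell(J(p_i))$. Here $\ell\ne0$ is a real linear functional on $\CC$ with $|\ell(c_0)|\ge\frac12\|\ell\||c_0|$.
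\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: reduction on the given loop.} Let $X\subset L^2$ be the orthogonal complement of all $h_j$. Let $\mathcal G$ be a complement of $\operatorname{ran}\cK$ in $\cY$ spanned by the $h_j$ and by trigonometric polynomials. For small $\theta$ every $f\in\cY$ has a unique decomposition
\[
f=\cK_\theta R_\theta f+\Phi_\theta f,\qquad R_\theta f\in X,\quad\Phi_\theta f\in\mathcal G .
\]
Put $p_{i,\theta}=p_i-R_\theta\cK_\theta p_i$, so that $\cK_\theta p_{i,\theta}\in\mathcal G$. By \eqref{sub}, the map $\theta\mapsto(\cK_\theta p_{i,\theta})_i\in\mathcal G^L/\mathfrak S$ is a submersion at $0$. The coordinates $\phi_{l,\theta}$ of $\Phi_\theta$ are independent distributions which annihilate $\cK_\theta X$. Hence $\cK_\theta\phi_{l,\theta}=0$ on $(-2\delta,2\delta)$.

\emph{Step 2: expansion of the $\phi_{l,\theta}$ at $0$.} Let $\cL$ be the Banach space of pairs $(\phi,F)$ with the following properties: $\phi$ is supported in $[-\delta,\delta]$ and lies in a fixed Sobolev space containing $\cY^*$; $F$ is a bounded solution of \eqref{pde} in $|z|<\delta/3$; and $\cK\phi+\Re(\zeta F\circ\gamma)=0$ for $|t|<\delta/4$. We write $u=u^\phi+F$ for such a pair. With a cutoff $\chi$ equal to one on $[-\delta/2,\delta/2]$, each $\phi=\phi_{l,\theta}$ defines an element $(\chi\phi,u^{(1-\chi)\phi})$ of $\cL$ which is smooth in $\theta$.

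Every $u\in\cL$ which does not vanish near $0$ has a \emph{leading term} $cz^d$, with $c\ne0$, $d\ge-n-1$ and $d\ne-1$. In the second case of Lemma~\ref{loc} we take that of $\Pi\phi$. In the first case $u_\pm$ extend analytically across $\Sigma$, because the Cauchy--Kovalevskaya theorem removes the jump. Then \eqref{pde} and \eqref{jump} give
\[
u_+=cz^d+O(|z|^{d+1}),\qquad u_-=-\bar cz^d+O(|z|^{d+1}),\qquad d\ge0 .
\]

Let $\cL_d$ consist of the elements of order at least $d$, including those which vanish near $0$. On $\cL_d$ the coefficient of $z^d$ is a pointwise limit of bounded functionals. By induction, $\cL_{d+1}$ is closed and has codimension at most two in $\cL_d$. On $\cL_0$ the closed graph theorem bounds all derivatives of $\phi$, and hence of $u_\pm$, near $0$.

If the potential of a combination of the $\phi_{l,0}$ vanishes near $0$, it vanishes in $\Omega_\pm$ by analyticity. Then the combination is zero by the jump relation. We can therefore fix $M\ge0$ such that the $\phi_{l,0}$ are independent modulo $\cL_{M+1}$. Choose a basis $u_j$ of a complement of $\cL_{M+1}$ with independent leading terms $c_jz^{d_j}$. Then
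\begin{equation}\label{exp}
\phi_{l,\theta}-\sum_jC_{lj}(\theta)u_j\in\cL_{M+1},
\end{equation}
where the matrix $C(\theta)$ is smooth and $C(0)$ is surjective.

\emph{Step 3: the ripple.} Take $(Z_0,e)$ from Proposition~\ref{model} for this $M$. The pair $(-Z_0,\rmi e)$ has the same properties, with $\ell(c)$ replaced by $\ell(-\rmi c)$. So we may assume $|\ell(c_0)|\ge\frac12\|\ell\||c_0|$. Let $Z$ vary near $Z_0$ in a finite-dimensional affine space, and replace $y$ by
\[
y(t)-c_*\eps^{n+3}Z(t/\eps).
\]
This changes $y''$ by $O(\eps^{n+1})$ on a set where $|y''|\asymp\eps^n$. Thus the loop remains marked of order $n$, and $\cY$ is unchanged. Write $\cK'=\cK_\theta+\Delta$ for the new operator. The estimates of this step and the next also hold after one differentiation in $(\theta,Z)$, since the kernels depend smoothly on these parameters.

The kernel $\Delta(\eps x,\eps x')$ vanishes unless $x$ or $x'$ lies in $\operatorname{supp}Z$. On that set, which has measure $O(1/\eps)$,
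\begin{equation}\label{kest}
\Delta(\eps x,\eps x')=-c_*\eps^{n+1}\big(B_Z(x,x')+O(\eps|\log\eps|)+O(\eps)(x-x')\log|x-x'|\big).
\end{equation}
The $O$-terms are smooth and obey these bounds with all derivatives, and the last term is present only for bounded $x,x'$. For bounded $x,x'$ this follows from \eqref{lin}, because rescaling gives graphs of size $O(\eps^{n+1})$ and replaces $k$ by $k\eps$. For large $|x'|$ it follows from $2\pi\rmi E(z,s)=(s-z)^{-1}+O(1+|\log|s||)$ and the corresponding bounds for the derivatives. Large $|x|$ are covered by antisymmetry.

Let $\|\cdot\|_*$ be the sum of the norm of $H^2(-\pi/\eps,\pi/\eps)$ and the $C^{n+3}$ norm on a neighbourhood of $0$ away from $\operatorname{supp}Z$. By \eqref{kest},
\begin{equation}\label{sc1}
\|\eps^{-n-2}(\Delta p)(\eps\,\cdot)+c_*B_Z\Psi\|_*\le o(1)\|\Psi\|\qquad\text{if }p(\eps\,\cdot)=2\Re\Psi,\quad\Psi\in\cH .
\end{equation}

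For $u=u^\phi+F$ define $\Delta u$ as $\Delta\phi$ plus the change of $\Re(\zeta F\circ\gamma)$. For a pair coming from a density on the whole loop, this is $\Delta$ applied to that density. If $u\in\cL$ has leading term $cz^d$, we claim that
\begin{equation}\label{sc2}
\|\eps^{-n-2-d}(\Delta u)(\eps\,\cdot)+c_*B_Z(cx^d)\|_*\to0 .
\end{equation}
We may move the part of $\phi$ away from $0$ into $F$. Let $d\le-2$. Then $\eps^{-d}\phi(\eps x)\to2\Re c(x+\rmi0)^d$, as a distribution near $x=0$ and in $L^2$ away from it. The contribution of $F$ is $O(\eps^{n+2})$. So \eqref{kest} gives \eqref{sc2}.

Let $d\ge0$, and take a cutoff $\chi_1$ equal to one near $\operatorname{supp}Z$. Apply \eqref{sc1} to $\phi_1=\chi_1(\cdot/\eps)\phi$. The rest $F_\eps=u-u^{\phi_1}$ solves \eqref{pde} near $\eps\operatorname{supp}Z$ and is $O(\eps^d)$ there. By interior estimates, $\eps^{-d}F_\eps(\eps x)$ converges smoothly there to $F_0=cx^d-\Pi(2\chi_1\Re cx^d)$. This limit is imaginary near $\operatorname{supp}Z$, so its contribution is $c_*\Im D_ZF_0=-c_*B_ZF_0$. This proves \eqref{sc2}. The same argument gives $\|(\Delta u)(\eps\,\cdot)\|_*=O(\eps^{n+2+d})$ uniformly for bounded families of pairs with smooth $\phi$ and $u=O(|z|^d)$.

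Identify $\Psi\in\cH$ with $2\Re\Psi$, and let $U_\eps p(t)=\eps^{-1/2}p(t/\eps)$ for $|t|<\pi$. Then $U_\eps\to0$ weakly. By \eqref{volt} and \eqref{Vas}, uniformly for $\Psi$ in compact sets,
\[
(\cK_\theta U_\eps\Psi)''=c_*\eps^{n-1/2}\,\partial_x\Big(x^n\int_0^x2\Im\Psi\Big)+o(1),\qquad x=t/\eps .
\]
Here the main term is restricted to $I$, and the error is measured in $\kappa L^2+C^\infty$. Now $\partial(x^n\int_0^xT_Z\Psi)$ is $\partial^2\Pi D_Z\bar\Psi$ minus its Taylor polynomial of degree $n-1$. The Taylor coefficients of $(\Delta U_\eps\Psi)''$ of order $j<n$ are $O(\eps^{n-1/2-j})$. Away from $0$ one has $\Delta p=O(\eps^{n+5/2})\|p\|$ with all derivatives. As $T_Z$ is compact, \eqref{sc1} therefore gives, in operator norm,
\begin{equation}\label{sc3}
\Delta=-\cK_\theta U_\eps T_ZU_\eps^*+o(1):L^2\to\cY,\qquad R_\theta\Delta=-U_\eps T_ZU_\eps^*+o(1):L^2\to L^2 .
\end{equation}
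In particular $\Delta\to0$ strongly.

\emph{Step 4: the finite-dimensional equations.} Choose a real $g\in C_c^\infty(\RR)$ with $\langle g,B_{Z_0}e\rangle\ne0$. By Proposition~\ref{model}(i), it spans a complement of $\operatorname{ran}(1-T_{Z_0})$. Put $p_{0,\theta}=0$. By \eqref{sc3}, the equations
\begin{equation}\label{bord}
\tilde p_i+R_\theta\Delta\tilde p_i=p_{i,\theta}+\lambda_iU_\eps g,\qquad\langle\tilde p_i-p_{i,\theta},U_\eps e\rangle=\delta_{i0},\qquad 0\le i\le L,
\end{equation}
have unique solutions $(\tilde p_i,\lambda_i)\in L^2\times\RR$. They satisfy $\tilde p_i\to p_{i,\theta}$ for $i\ge1$ and $\tilde p_0=U_\eps\Psi_Z+o(1)$. Here $\Psi_Z$ is the normalized solution of $(1-T_Z)\Psi_Z\in\RR g$, so $\Psi_{Z_0}$ is a non-zero real multiple of $e$. Applying $\cK_\theta$ to \eqref{bord} gives
\begin{equation}\label{res}
\cK'\tilde p_i=\alpha_i+\lambda_i\cK_\theta U_\eps g,\qquad\alpha_i=\Phi_\theta\Delta\tilde p_i+\cK_\theta p_{i,\theta}\in\mathcal G .
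\end{equation}
The coordinates of $\alpha_0$ are $-\langle\tilde p_0,\Delta\phi_{l,\theta}\rangle$. By \eqref{sc2},
\[
\eps^{-n-5/2-d_j}\langle\tilde p_0,\Delta u_j\rangle\to2c_*\Im\big(\bar c_j\,\mu_{d_j}(Z,\Psi_Z)\big).
\]
By Proposition~\ref{model}(ii), we can choose the affine space of profiles $Z$ so that these limits are local coordinates centred at $Z_0$. For a bounded vector $\omega$ we can then determine $Z=Z(\theta,\omega,\eps)$ by
\[
\eps^{-n-5/2-d_j}\langle\tilde p_0,\Delta u_j\rangle=\eps^{M-d_j}\omega_j ,
\]
provided $\omega$ and $\theta$ are small. By \eqref{exp} and the uniform bound on $\cL_{M+1}$,
\[
\big(-\eps^{-n-5/2-M}\alpha_0,\ (\alpha_i)_{i\ge1}\bmod\mathfrak S\big)\to\big(C(\theta)\omega,\ (\cK_\theta p_{i,\theta})_{i\ge1}\bmod\mathfrak S\big)
\]
in $C^1$, as functions of $(\theta,\omega)$. The limit is a submersion at the origin and vanishes there. Hence we find $(\theta,\omega)\to0$ with $\alpha_0=0$ and $(\alpha_i)_{i\ge1}\in\mathfrak S$, and then $Z\to Z_0$. This defines $\gamma_\eps$ and $p_i^\eps=\tilde p_i$.

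\emph{Step 5: the remaining terms vanish.} By \eqref{res}, antisymmetry and \eqref{sc1},
\[
\langle\cK_\theta U_\eps g,\tilde p_0\rangle=\langle U_\eps g,\Delta\tilde p_0\rangle=-c_*\eps^{n+2}\big(\langle g,B_{Z_0}\Psi_{Z_0}\rangle+o(1)\big)\ne0 .
\]
Also $\tilde p_0\in X$. Pairing \eqref{res} with $\tilde p_0$ thus gives first $\lambda_0=0$, hence $\cK'\tilde p_0=0$, and then $\lambda_i=0$ for all $i$. By \eqref{S0}, $\cK'\tilde p_i=0$.

The operator in \eqref{bord} is invertible, and the reduced equations are submersive. So the linearization for the new system is onto $\cY^{L+1}$ modulo $\mathfrak S$ and $L+1$ copies of $\RR\cK_\theta U_\eps g$. Its codimension is at most $(L+1)(L+2)/2$, which is transversality. If $\cK'p=0$, $p\in X$ and $p\perp U_\eps e$, then $p=0$ by uniqueness in \eqref{bord}. This completes (i).

\emph{Step 6: the values of $J$.} Let $i\ge1$ and $c=J(p_i)$. By Lemma~\ref{loc} and the closed graph theorem, $p_{i,\theta}\to p_i$ smoothly near $0$. Using \eqref{sc2} with $d=0$ in the derivation of \eqref{sc3}, we get
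\[
\eps^{-1/2}R_\theta\Delta p_{i,\theta}=-U_\eps T_{Z_0}c+o(1).
\]
By \eqref{bord}, the function $w=\tilde p_i-p_{i,\theta}$ satisfies $w(\eps\,\cdot)\to2\Re(f_c-c)$ in $L^2(\RR)$, where $f_c=c+T_{Z_0}f_c$.

Moreover $\cK_\theta w=-\Delta\tilde p_i-\cK_\theta p_{i,\theta}$. By \eqref{volt} and the $C^{n+3}$ part of $\|\cdot\|_*$, the square integrable function $(\cV\sH w)/y''$ is a bounded constant plus $O(|t|/\eps)$ for small $|t|/\eps$. By Lemma~\ref{V}, so is $\sH w$. This uniform Lipschitz bound at $0$ and the $L^2$ convergence imply $\Pi w(0)\to f_c(0)-c$. Hence $J(p_i^\eps)\to f_c(0)$. The same argument for $w=\eps^{1/2}\tilde p_0$ gives $\eps^{1/2}J(p_0^\eps)\to e_0:=\Psi_{Z_0}(0)$. This proves (ii), after multiplying $\ell$ by a real constant.
\end{proof}

\subsection{Raising the order of the inflection point}

The ripple above is not small in $C^{n+3}$. To obtain a smooth limit we have to let $n$ grow.

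\begin{prop}\label{flat}
There is an absolute constant $n_0$ with the following property. Let $p_1,\dots,p_L$ be a transversal system on a marked loop $\gamma$ of order $n\ge n_0$. Assume that $J(p_i)=0$ for all $i$ and that $J(\ker\cK)=\CC$. Then there are marked loops of order $n+2$ converging to $\gamma$ in $C^{n+1}$, with transversal systems converging to $p_1,\dots,p_L$ in $L^2$.
\end{prop}

\begin{proof}
\emph{Step 1: the new loop.} Let $\chi\in C_c^\infty(-2\delta,2\delta)$ equal one on $[-\delta,\delta]$. Put
\begin{equation}\label{yeps}
y_\eps=y\cdot\Big(1-\frac{\eps^2\chi(t)}{t^2+\eps^2}\Big),\qquad x=\frac t\eps,\qquad\rho=|t|+\eps .
\end{equation}
Then $(y_\eps-y)^{(j)}=O(\eps^2\rho^{n-j})$, so $y_\eps\to y$ in $C^{n+1}$. On $[-\delta,\delta]$ we have $y_\eps''=\kappa_0\eps^nY''(x)(1+O(t))$, where
\[
Y=\frac{x^{n+4}}{(n+1)(n+2)(1+x^2)},\qquad Y''=\frac{x^{n+2}Q(1+x^2)}{(n+1)(n+2)(1+x^2)^3},
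\]
and $Q(v)=(n+1)(n+2)v^2+(4n+2)v+8$. Hence the new loop is marked of order $n+2$, $|y_\eps''|\asymp|t|^{n+2}\rho^{-2}$, and \eqref{H} holds uniformly in $\eps$. This step is valid for every $n\ge1$.

Let $\cK'$ be the operator of the new loop, including the variation $\theta$, and let $a_\eps,\cV_\eps$ be the associated local objects. All limits below hold in $C^1$ with respect to $\theta$, which only moves the part $|t|>2\delta$ of the loop.

\emph{Step 2: a local formula.} For $p\in L^2$ let $\psi=\Pi(1_{[-\delta,\delta]}p)$ and $q=2\Im\psi$, so that
\begin{equation}\label{cau}
\psi(z)=\frac1{2\pi}\int_\RR\frac{q(s)}{s-z}\dd s .
\end{equation}
Let $\mathcal E$ be the four-dimensional space of functions $P(x)=\Im\big(\alpha(x-\rmi)^{-2}+\beta(x-\rmi)^{-1}\big)$ with $\alpha,\beta\in\CC$. We claim that on a fixed neighbourhood of $0$
\begin{equation}\label{rep}
\cK'p=\pi\int_0^ta_\eps(t,s)q(s)\dd s+\mathcal A_\eps p+\eps^{n+2}P(x)+\mathcal R_\eps(p,P),
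\end{equation}
where $P\in\mathcal E$ is determined from $p$ by two linear equations of the form
\begin{equation}\label{con}
\psi(\rmi\eps)+\Lambda_\eps p=O(\eps),\qquad\eps\psi'(\rmi\eps)=O(\eps^{1/2}).
\end{equation}
Here and below the estimates refer to $\|p\|+|P|\le1$, and the terms have the following properties:
\begin{itemize}
\item $\mathcal A_\eps\to\mathcal A_0$ in norm, as operators from $L^2$ to bounded holomorphic functions on a fixed disc. For $\eps=0$, \eqref{rep} holds without its last two terms.
\item $\Lambda_\eps\to\Lambda_0$ in norm, as functionals on $L^2$, and $\Lambda_0p=J(p)-\psi(0)$.
\item $\mathcal R_\eps$ is linear in $(p,P)$, holomorphic for $|\Im t|<\rho/8$, and $O(\eps^{1/2}|\log\eps|\rho^{n+2})$ there.
\end{itemize}

To prove this, write $p=2\Re\psi$ and $\log|t-s|=\log(s-t+\rmi0)-\rmi\pi1_{s<t}$ on $[-\delta,\delta]$. The second part of the logarithm gives $\pi\int_{-\delta}^ta_\eps q$. In the rest of the integral, move the contour to the upper half of $|s|=\delta$ and the circle $|s-\rmi\eps|=\eps/4$. The kernels are holomorphic in between, because $y_\eps$ has small difference quotients there. Write
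\[
y_\eps=y^{\rm r}+y^{\rm s},\qquad y^{\rm s}=2\Re\frac{\varrho}{t-\rmi\eps},\qquad\varrho=\frac{\rmi\eps}2y(\rmi\eps),\qquad|\varrho|\asymp\eps^{n+3},
\]
where $y^{\rm r}$ is holomorphic in $|t|\le\delta$ and tends to $y$.

The half-circle, the integral over $[-\delta,0]$ and the part $|s|>\delta$ of the loop add up to $F_\eps(t,y_\eps(t),y_\eps'(t))$. The function $F_\eps$ is holomorphic near $0\in\CC^3$, linear in $p$, and converges to $F_0$ uniformly for $\|p\|\le1$. Expand it to first order in $y^{\rm s}$ and $(y^{\rm s})'$, with remainder $O(\eps^{2n+2})$. The holomorphic part of the expansion is $\mathcal A_\eps p$. At $\rmi\eps$ the double pole has coefficient $-\varrho\,(\partial_3F_0(0)+o(1))$, and the simple pole has coefficient $O(\varrho)$.

On the small circle $\psi=O(\eps^{-1/2})$, and the kernel differs from \eqref{lin} by $O(\rho^{2n+1})$. This difference contributes $O(\eps^{1/2}\rho^{2n+1})$. By the residue theorem, the kernel $B_{y_\eps}$ contributes
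\[
\Im\Big(\frac{\varrho\,\psi(\rmi\eps)}{(t-\rmi\eps)^2}-\frac{\varrho\,\psi'(\rmi\eps)}{t-\rmi\eps}\Big).
\]
The other terms of \eqref{lin} give simple poles with coefficient $O(\varrho)|\psi(\rmi\eps)|$. They also give a remainder which is linear in $\psi(\rmi\eps)$ and $\psi'(\rmi\eps)$, with coefficients $O(\varrho\log\eps)$. Collecting the poles, we find
\[
\alpha=\varrho\eps^{-n-4}\big(\psi(\rmi\eps)+\Lambda_\eps p\big),\qquad\beta=-\varrho\eps^{-n-3}\psi'(\rmi\eps)+O(\eps^{-1/2}\|p\|),\qquad\Lambda_0p=-2\rmi\,\partial_3F_0(0).
\]
These are the equations \eqref{con}. We use the second one to eliminate $\psi'(\rmi\eps)$ from the remainder, which gives $\mathcal R_\eps$.

It remains to identify $\Lambda_0$. The number $-2\partial_3F_0(0)$ is given by the same integrals as $F_0(0)$, with the kernel $\Im E(0,s)$ in place of $\cK(0,s)$. This kernel has the polar part $-1/(2\pi s)$. Moving the contour back to the real axis gives $\Im J(p)-\Im\psi(0)$. The claim is proved.

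\emph{Step 3: an equivalent system.} Treat $p$ and $P$ as independent unknowns. Let $f$ be the second derivative of the last three terms of \eqref{rep}, and let $f_j$ be its Taylor coefficients at $0$. Fix $\chi_0\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. On a small fixed interval $I$ put
\[
\tilde q=-\cV_\eps^{-1}\Big(f-\sum_{j<n}f_jt^j-\chi_0(x)(f_nt^n+f_{n+1}t^{n+1})\Big).
\]
The equation $\cK'p=0$ is equivalent to the following system:
\begin{itemize}
\item[(a)] $(\cK'p)''=0$ outside $I$, \ $f_0=\dots=f_{n-1}=0$, \ and $q=\tilde q$ on $I$;
\item[(b)] $f_n=0$, \ $\eps f_{n+1}=0$, \ and \eqref{con}, with $q$ replaced by $\tilde q$ on $I$ in \eqref{cau}.
\end{itemize}
For fixed $\eps$, this system is obtained from the pair consisting of $\cK'p$ and \eqref{con} by an isomorphism of the target spaces. Here $\cK'p$ is taken in the space $\cY$ of the new loop.

\emph{Step 4: the limit system.} Let $A_j$ and $P_j$ be the Taylor coefficients of $(\mathcal A_\eps p)''$ and $P''$. Put
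\[
q_{\rm o}=-\cV_0^{-1}\Big((\mathcal A_\eps p)''-\sum_{j<n}A_jt^j\Big).
\]
Then $q_{\rm o}=q_{\rm o}(0)+O(t)$ and $A_n=-c_*(n+1)q_{\rm o}(0)$. Define a bounded function $q_{\rm i}$ on $\RR$ by
\begin{equation}\label{qi}
-c_*\Big(Y''\int_0^xq_{\rm i}\Big)'=A_nx^n+P''-\sum_{j<n}P_jx^j-\chi_0(x)\big((A_n+P_n)x^n+P_{n+1}x^{n+1}\big).
\end{equation}

By Cauchy's estimates and Lemma~\ref{V}, $\mathcal R_\eps$ contributes $O(\eps^{1/2}|\log\eps|)$ to $\sup|\tilde q|$. It therefore contributes $O(\eps^{1/2}\log^2\eps)$ to (a) and (b), and we omit it. The chain rule gives $(\cV_\eps-\cV_0)q_{\rm o}=O(\eps^2\rho^{n-2})$. Treating $|t|\le2\eps$ and $|t|>2\eps$ separately, we get $\cV_\eps(\tilde q-q_{\rm o})=y_\eps''\,O(\eps/\rho)$. By \eqref{Vas} and \eqref{qi}, also $\cV_\eps(\tilde q-q_{\rm i}(\cdot/\eps))=y_\eps''\,O(\rho)$. Lemma~\ref{V} yields
\[
|\tilde q-q_{\rm o}|\le C(\eps/\rho)^{1/2},\qquad|\tilde q(t)-q_{\rm i}(t/\eps)|\le C\rho .
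\]
The first bound, together with $f_j=A_j+O(\eps^{n-j})$ for $j<n$, shows that (a) converges in norm to the equation $\cK_\theta p=0$, written in coordinates of the old space $\cY$. Both bounds and dominated convergence in \eqref{cau} show that (b) converges in norm to
\begin{equation}\label{in}
A_n+P_n=0,\qquad P_{n+1}=0,\qquad\Psi(\rmi)+\tilde J(p)=0,\qquad\Psi'(\rmi)=0 .
\end{equation}
Here $A_n$ and $q_{\rm o}$ are formed with $\mathcal A_0$, and $\Psi\in\cH$ is given by $2\Im\Psi=q_{\rm i}-q_{\rm o}(0)$. The bounded functional $\tilde J(p)$ is $\psi(0)+\Lambda_0p$, with $q$ replaced by $q_{\rm o}$ on $I$. At $\theta=0$ it agrees with $J$ on $\ker\cK$.

\emph{Step 5: analysis of \eqref{in}.} The function $(xY'')'=(xY'-Y)''$ equals $(n+1)x^n$ plus a polynomial of lower degree plus the second derivative of an element of $\mathcal E$. So for each $p$ there is $P\in\mathcal E$ for which the first two equations hold and $q_{\rm i}\equiv q_{\rm o}(0)$, that is, $\Psi=0$. After shifting $P$ by this element, we may put $q_{\rm o}(0)=A_n=0$. Then \eqref{in} consists of six real linear equations for $(P,\tilde J)\in\mathcal E\times\CC$. We show that they have only the trivial solution.

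For a solution, $w=\int_0^xq_{\rm i}$ satisfies $c_*Y''w=-P'+(\text{a polynomial of degree at most }n)$. So $w$ is rational, bounded at infinity, and regular at $0$ and $\pm\rmi$. Hence
\[
w=w(\infty)+2\Im U,\qquad U=\frac{\beta_1}{z-b_1}+\frac{\beta_2}{z-b_2},\qquad\Psi=U',
\]
where $b_1,b_2$ are the zeros of $Q(1+z^2)$ in the lower half-plane. As $P'$ has no residues, neither has $Y''w$, and this means $w''(\rmi)=0$. Together with $\Psi'(\rmi)=0$ it gives $U''(\rmi)=U''(-\rmi)=0$.

The determinant of these two equations for $\beta_1,\beta_2$ vanishes only if the two numbers $(b_j+\rmi)/(b_j-\rmi)$ have the same cube. The roots of $Q$ are $(-2\pm2\rmi)/n+O(n^{-2})$, so these numbers are $(1\pm\rmi)/(2n)+O(n^{-2})$. Their cubes differ for $n\ge n_0$. Thus $U=0$, $w=0$, $P=0$ and $\tilde J=0$.

\emph{Step 6: conclusion.} Consider $L$ copies of (a) and (b), with unknowns $\theta,\tilde p_i,P_i$, and take the equations outside $I$ modulo $\mathfrak S$. Since $J(p_i)=0$, the limit system has a zero with $\theta=0$ and $\tilde p_i=p_i$. It is a submersion there. Indeed, the equations (a) are covered by \eqref{sub}. By Step 5 and $J(\ker\cK)=\CC$, the equations \eqref{in} are covered by the variations in $\ker\cK\times\mathcal E$, which do not affect (a).

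So for small $\eps$ there are nearby zeros at which the system is a submersion. By \eqref{S0} they satisfy $\cK'\tilde p_i=0$. By Step 3 they form a transversal system.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Approximate the given non-convex loop by an analytic non-convex loop. Its curvature changes sign, so it is a marked loop of some odd order.

\emph{Finite $N$.} A dilation of the loop is equivalent to a change of $k$. By Theorem~\ref{finite}, a dilation arbitrarily close to the identity makes $\ker\cK$ trivial. Apply Proposition~\ref{add} $N$ times, starting from the empty system. Each application raises the dimension of $\ker\cK$ by exactly one. Lemmas~\ref{red} and~\ref{fred} give the claim.

\emph{$N=\infty$.} By repeated use of \eqref{yeps} we may assume that the order $n$ is at least $n_0$. Let $p_1,\dots,p_{L-1}$ be a transversal system. We show how to pass to a marked loop of order $n+2$ with a transversal system of $L$ functions. The loop will move arbitrarily little in $C^{n+1}$, and $p_1,\dots,p_{L-1}$ will move arbitrarily little in $L^2$. We keep the names of the functions after each perturbation.

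A first application of Proposition~\ref{add} adds $p_L$. A second one adds a function $p'$ for which $|J(p_i)|/|J(p')|$, $i\le L$, is as small as we like. A third one, with $c_0=J(p')$ and parameter $\eps$, adds $p''$. By part (ii), for small $\eps$ the new values $J(p')$ and $J(p'')$ form a real basis of $\CC$. Write
\[
J(p_i)=\alpha_iJ(p')+\beta_iJ(p''),\qquad\alpha_i,\beta_i\in\RR .
\]
As $\eps\to0$ we have $\beta_i=O(\eps^{1/2})$, and $\alpha_i$ tends to $\ell(J(p_i))/\ell(J(p'))$, evaluated before the third application. This limit is at most $2|J(p_i)|/|J(p')|$ in modulus. The norms of $p'$ and $p''$ stay bounded by part (i).

Hence the functions $p_i-\alpha_ip'-\beta_ip''$, $i\le L$, are as close to $p_i$ as we like. They form a transversal system on which $J$ vanishes, and $J(\ker\cK)=\CC$. Proposition~\ref{flat} completes the step.

Iterate, starting from the empty system, and make the changes summable and sufficiently small. The orders tend to infinity, so the parametrizations converge in $C^\infty$. The limit is a loop as close to the given one in $C^2$ as we wish. Each $p_i$ converges in $L^2$. Independence of finitely many functions is an open condition, so small enough changes keep the limits independent. The operators $\cK$ converge in norm on $L^2$. Therefore all the limits lie in the null space of $\cK$ for the limit loop, and Lemma~\ref{red} gives $\dim\ker(A_{\eta,\tau}-z_*)=\infty$. \qed

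\end{document}
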